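\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{cor}[thr]{Corollary}
\newtheorem{conj}[thr]{Conjecture}
\theoremstyle{definition}
\newtheorem{claim}[thr]{Claim}
\newtheorem{rem}[thr]{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\eps}{\varepsilon}
\newcommand{\chl}{\chi_{\ell}}
\newcommand{\chs}{\chi_{\ell}^{\star}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{List packing up to logarithmic factors,\\ and in minor-closed classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The List Packing Conjecture asks whether lists that are a constant factor longer than needed for one list-coloring can always be partitioned into list-colorings.
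We prove this for every graph up to a factor that is polylogarithmic in the degeneracy: a graph with list chromatic number $k\ge2$ and degeneracy $a$ has list packing number $O(k\log k\log(a+1))$.

For minor-closed classes we remove the logarithms. In every proper minor-closed class, the largest list packing number is at most an absolute constant times the largest list chromatic number. Combined with the recent linear bound on the choosability of $K_t$-minor-free graphs, this shows that their list packing number is $O(t)$, which is the optimal order.
The main tool is a lemma that splits all lists consistently along the edges of a graph. We prove it by minimizing an eigenvalue.
\end{abstract}

\section{Introduction}

An \emph{$m$-list-assignment} $L$ of a graph $G$ gives each vertex $v$ a set $L(v)$ of $m$ colors. An \emph{$L$-coloring} is a proper coloring in which each vertex takes a color of its own list. The least $m$ that always guarantees an $L$-coloring is the \emph{list chromatic number} $\chl(G)$. An \emph{$L$-packing} consists of $m$ $L$-colorings that differ pairwise at every vertex, so that together they use up every list. The least $m$ that always guarantees an $L$-packing is the \emph{list packing number} $\chs(G)$. Cambie, Cames van Batenburg, Davies and Kang began the systematic study of this parameter and posed its central problem, the List Packing Conjecture.

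\begin{conj}[\cite{CCDK}]\label{conj:lpc}
There is a constant $C$ such that $\chs(G)\le C\chl(G)$ for every graph $G$.
\end{conj}

A recent account~\cite{CCZ26} describes this problem as completely open. The known general bounds use parameters that can be far larger than $\chl$.

\begin{thr}[\cite{CCDK}]\label{thm:known}
For a graph $G$ with $n$ vertices and at least one edge,
\begin{itemize}\itemsep0em
\item $\chs(G)\le 2a$ if $G$ is $a$-degenerate,
\item $\chs(G)\le 1+\Delta(G)+\chl(G)$,
\item $\chs(G)\le (5+o(1))\chi_f(G)\log n$ as $n\to\infty$.
\end{itemize}
\end{thr}

Alon~\cite{Alon} proved that the degeneracy is at most $2^{O(\chl(G))}$. Hence the first item bounds $\chs$ by an exponential function of $\chl$, and this was the best general comparison between the two. Our first result reduces the dependence on the degeneracy from linear to logarithmic.

\begin{thr}\label{thm:general}
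There is a constant $C$ such that every graph $G$ with list chromatic number $k\ge2$ and degeneracy $a$ satisfies
\[
\chs(G)\le C\,k\log k\,\log(a+1).
\]
\end{thr}

As $k\le a+1$, Conjecture~\ref{conj:lpc} is true up to a factor $O(\log^2(a+1))$, whatever the order and the maximum degree of $G$. In particular $\chs(G)= k^{1+o(1)}$ whenever $\log a\le k^{o(1)}$. Even for the densest $k$-choosable graphs the bound is $O(k^2\log k)$.

We next turn to excluded minors. Cambie, Cames van Batenburg and Zhu~\cite{CCZ23} showed that the list packing number is at most $4$ for $K_4$-minor-free graphs and at most $8$ for $K_5$-minor-free graphs. For planar graphs the bound $8$ was also obtained by Cranston and Smith-Roberge~\cite{CS}. For $K_t$-minor-free graphs in general, Theorem~\ref{thm:known} and the density bound of Kostochka~\cite{Kos} and Thomason~\cite{Tho} give $O(t\sqrt{\log t})$. That density bound is sharp, so arguments that use only the average degree cannot do better. We prove the following.

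\begin{thr}\label{thm:minor}
There is a constant $C$ such that for every $t\ge2$, every $K_t$-minor-free graph $G$ satisfies $\chs(G)\le C(\chl(G)+t)$.
\end{thr}

A minor-closed class of $k$-choosable graphs cannot contain $K_{k+1}$. So, as a statement about classes, Conjecture~\ref{conj:lpc} holds for all minor-closed classes with one and the same constant.

\begin{cor}\label{cor:classes}
There is a constant $C$ such that every proper minor-closed class $\mathcal G$ satisfies
\[
\max_{G\in\mathcal G}\chs(G)\le C\max_{G\in\mathcal G}\chl(G).
\]
\end{cor}

Norin and Postle~\cite{NP} proved that $K_t$-minor-free graphs are $O(t(\log t)^\beta)$-choosable for every $\beta>1/4$. A recent preprint of OpenAI~\cite{OAI} proves that there is an absolute constant $C'$ with $\chl(G)\le C'h(G)$ for every nonempty graph $G$, where $h(G)$ is the largest order of a clique minor. Theorem~\ref{thm:minor} transfers both bounds to packings. The second gives the list packing form of the linear Hadwiger conjecture; it is the only place where we use~\cite{OAI}.

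\begin{cor}\label{cor:hadwiger}
The largest list packing number of a $K_t$-minor-free graph is $\Theta(t)$.
\end{cor}

The lower bound comes from $K_{t-1}$. A uniformly random member of a packing gives each vertex each of its colors with probability $1/m$. So $K_t$-minor-free graphs are also weighted $\frac1m$-flexible, in the sense of~\cite{DNP}, for lists of some size $m=O(t)$. Table~\ref{table:overview} compares the old and new bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & lower bound & earlier upper bound & this paper\\
\hline
$\chl=k$, degeneracy $a\ge2$ & $k$ & $2a$ & $O(k\log k\log a)$\\
$\chl=k$, degeneracy $k^{O(1)}$ & $k$ & $k^{O(1)}$ & $O(k\log^2k)$\\
$\chl=k$ & $k$ & $2^{O(k)}$ & $O(k^2\log k)$\\
$K_t$-minor-free & $t-1$ & $O(t\sqrt{\log t})$ & $O(t)$\\
\hline
\end{tabular}
\caption{Bounds on the largest list packing number in some classes of graphs.}\label{table:overview}
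\end{table}

Both theorems follow from one statement. A \emph{$(d,\Delta)$-decomposition} of a graph is a partition of its edges into a $d$-degenerate graph and a graph of maximum degree at most $\Delta$.

\begin{thr}\label{thm:engine}
There is a constant $C$ such that the following holds for all integers $k\ge1$, $d\ge0$ and $a,\Delta\ge2$. If $G$ is $k$-choosable and $a$-degenerate and has a $(d,\Delta)$-decomposition, then
\[
\chs(G)\le C\,(k+d+\log a\log\Delta).
\]
\end{thr}

The closest earlier result is in~\cite{CCZ26}, where lists are split to show that adding a $d$-degenerate graph multiplies the packing number by at most $2d$. In Theorem~\ref{thm:engine} the cost of the degenerate part is additive, and both applications depend on this.

We do not settle Conjecture~\ref{conj:lpc} for all graphs. Our constants are large, so we also obtain nothing new for planar graphs.

\subsection{Methods and Outline}

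Choosability can be used in two ways. For a fixed position in the packing, it lets all vertices choose a color. For a fixed color, it lets all vertices choose a position. With enough choices of both kinds, Hall's theorem gives each vertex a bijection between its colors and the positions. The difficulty is to keep the choices of neighbors from colliding.

For this we split each list into parts, so that no color lies in parts with different indices at adjacent vertices. A random partition of all colors does this when the lists have size about $\log n$. Lemma~\ref{lem:split}, proved in Section~\ref{sec:split}, does it for lists of size about $\log a\log\Delta$. We minimize an eigenvalue that penalizes bad splittings and test the second derivative at the minimum in many directions. Second-order conditions were used in a similar spirit for low-rank semidefinite programs in~\cite{MMMO}.

In Section~\ref{sec:layers} we cut a graph with a $(d,\Delta)$-decomposition into layers. Edges between nearby layers form a graph of bounded degree, and each vertex has at most $d$ neighbors in much earlier layers. In Section~\ref{sec:packing} we pack one layer after another and so prove Theorem~\ref{thm:engine}. Sections~\ref{sec:general} and~\ref{sec:minor} contain the two applications, and Section~\ref{sec:conc} lists some open problems.

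\section{Notation and definitions}

Graphs are finite and simple, and logarithms are natural. A graph is \emph{$k$-choosable} if $\chl(G)\le k$. It is \emph{$a$-degenerate} if its vertices can be ordered so that each has at most $a$ earlier neighbors. Such a graph has an orientation with all out-degrees at most $a$, and each of its subgraphs has average degree at most $2a$.

Let $L$ be an $m$-list-assignment and let $I$ be a set of $m$ indices, which we call \emph{rows}. The \emph{cells} of a vertex $v$ are the pairs in $L(v)\times I$. A \emph{line} is the set of cells with a given row or a given color; a line of the second kind is a \emph{column}. A \emph{perfect matching} at $v$ is a set of cells of $v$ that meets each of its lines exactly once. An $L$-packing is the same as a choice of a perfect matching at each vertex such that adjacent vertices share no cell.

We use Hall's theorem in the following form. A set of cells of $v$ contains a perfect matching if it meets $Y\times X$ for all $Y\subseteq L(v)$ and $X\subseteq I$ with $|X|+|Y|=m+1$.

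\section{A technical lemma for splitting lists}\label{sec:split}

\begin{lem}\label{lem:split}
For every integer $q\ge1$ and every $\eps\in(0,1)$ there is a constant $C_0$ such that the following holds whenever $3\le a\le\Delta$. Let $H$ be a graph of maximum degree at most $\Delta$ that has an orientation with all out-degrees at most $a$. Let $M$ be a list-assignment of $H$ with
\[
C_0\log a\log\Delta\le |M(x)|\le a\qquad\text{for all }x\in V(H).
\]
Then each $M(x)$ contains pairwise disjoint sets $S_1(x),\dots,S_q(x)$, each of size at least $(1-\eps)|M(x)|/q$, such that $S_\ell(u)\cap S_{\ell'}(v)=\varnothing$ whenever $uv\in E(H)$ and $\ell\ne\ell'$.
\end{lem}

The proof occupies the rest of this section. Components can be treated separately, and an isolated vertex is trivial if $C_0\ge q/\eps$. So let $H$ be connected with at least one edge, and fix the orientation.

We will give each color $c\in M(x)$ a position $z_{x,c}\in[0,1]$. The positions at each vertex will be almost uniformly distributed. Apart from a few exceptional colors at each vertex, a color will have almost the same position at adjacent vertices.

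\subsection{The optimization problem}

Put $\tau=\eps/(8q)$ and $I_\ell=[\frac{\ell-1}{q}+\tau,\frac{\ell}{q}-\tau]$ for $1\le \ell\le q$. These intervals have length $(1-\eps/4)/q$. For a finite set $M$ and $\zeta\in\mathbb R^M$ define
\[
P(\zeta)=\sum_{s=1}^{J}\Bigl(\frac1{|M|}\sum_{c\in M}\cos(\pi s\zeta_c)\Bigr)^2 .
\]
Cosine polynomials are dense in $C[0,1]$. So the indicator of each $I_\ell$ is bounded below on $[0,1]$ by a cosine polynomial with integral at least $(1-\eps/3)/q$. We can therefore fix $J$ and $\delta>0$, depending only on $q$ and $\eps$, such that for all $M$ and all $\zeta\in[0,1]^M$,
\begin{equation}\label{eq:equi}
P(\zeta)\le\delta\quad\Longrightarrow\quad |\{c:\zeta_c\in I_\ell\}|\ge(1-\eps/2)|M|/q\ \text{ for every }\ell.
\end{equation}
From now on $K$ denotes constants that depend only on $q$ and $\eps$, and that may change from one occurrence to the next. Differentiating gives
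\begin{equation}\label{eq:P}
0\le P\le J,\qquad |\partial_cP|\le \frac{K\sqrt P}{|M|},\qquad \sum_{c\in M}\partial_c^2P\le -P+\frac K{|M|}.
\end{equation}

Let $A\ge2$ be a large constant, to be chosen at the end; the constants $K$ do not depend on it. Set
\[
\lambda=A\log a,\qquad \Lambda=A\log\Delta,\qquad p=\lambda/\Lambda\le1,\qquad \kappa=\frac1{A\lambda}.
\]
Let $m$ be the smallest list size. We take $C_0\ge A^4$, so that $m\ge A^2\lambda\Lambda$.

A \emph{link} is a tuple $e=(v,c,u,c')$, where $v\to u$ is an oriented edge, $c\in M(v)$ and $c'\in M(u)$. In any formula involving $e$, the letters $v,c,u,c'$ have this meaning. We call $v$ the \emph{tail} and $u$ the \emph{head} of $e$. Let $E^+(x)$ and $E^-(x)$ be the sets of links with tail $x$ and with head $x$. Then $|E^+(x)|\le a^3$ and $|E^+(x)|+|E^-(x)|\le\Delta a^2$.

The variables are vectors $z_x,f^+_x,f^-_x\in\mathbb R^{M(x)}$, where the coordinates of each $f^\pm_x$ sum to zero. We set $f_x^\pm=0$ if $E^\pm(x)$ is empty. The role of $f$ is to pay for the exceptional colors. For each link define
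\[
h_e=P(z_v)+P(z_u)+\one_{c=c'}\,(z_{v,c}-z_{u,c'})^2,\qquad g_e=h_e-f^+_{v,c}-f^-_{u,c'} .
\]
For $y\in[0,\infty)^{V(H)}$ let
\[
\Gamma(z,f,y)=2\sum_{v}y_v\Bigl(\sum_{e\in E^+(v)}\exp(\lambda g_e)\,y_u^{\,p}\Bigr)^{1/p},
\qquad
\rho(z,f)=\max_{\|y\|_2=1}\Gamma(z,f,y).
\]
Giving the two ends of a link the value $1/\sqrt2$ shows that
\begin{equation}\label{eq:entry}
\exp(\Lambda g_e)\le\rho(z,f)\qquad\text{for every link }e.
\end{equation}

\begin{claim}
The function $\rho$ attains its minimum at a point $(z,f)$ with all $z_{x,c}\in[0,1]$. At this point, every maximizing vector $y$ is strictly positive.
\end{claim}
\begin{proof}
Replacing each $z_{x,c}$ by its distance to $2\mathbb Z$ does not change $P$ and increases no $h_e$. So we may restrict $z$ to the unit cube. Given a tail $v$ and $c\in M(v)$, some link $(v,c,u,c')$ has $f^-_{u,c'}\le0$. By~\eqref{eq:entry} it follows that $f^+_{v,c}\ge-(\log\rho)/\Lambda$, and the same holds for $f^-$. As the coordinates sum to zero, $f$ is bounded on every sublevel set. Since $\rho$ is continuous, the minimum is attained.

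If $y$ has a zero coordinate, then some vertex $x$ with $y_x=0$ has a neighbor with a positive coordinate. Raising $y_x$ to a small $t>0$ increases $\Gamma$ by at least a positive multiple of $t$. (If $x$ is the head of the edge, this uses $1/p\ge1$.) It increases $\|y\|_2^2$ by only $t^2$. Since $\Gamma$ is homogeneous of degree two in $y$, this contradicts maximality.
\end{proof}

Fix such a minimizer and such a vector $y$, and let $\rho$ denote the minimum value. Our aim is to show that $(\log\rho)/\Lambda$ is small.

\subsection{First and second derivatives}

We first pass to an ordinary matrix. Keeping $y$ fixed, define the following smooth functions of $(z,f)$:
\[
Z_v=\sum_{e\in E^+(v)}\exp(\lambda g_e)y_u^{\,p},\qquad
s_e=\frac{\exp(\lambda g_e)y_u^{\,p}}{Z_v},\qquad
b_e=\frac{Z_v^{1/p}s_e}{y_u}=\exp(\Lambda g_e)\,s_e^{1-1/p}.
\]
The numbers $s_e$ form a probability distribution on each nonempty $E^+(v)$. Let $W$ be the symmetric matrix whose $uv$-entry is the sum of $b_e$ over the links on the edge $uv$, with zero entries elsewhere. It is irreducible, so its largest eigenvalue is simple and depends smoothly on $(z,f)$.

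\begin{claim}
The chosen point $(z,f)$ also minimizes the largest eigenvalue of $W$. At this point that eigenvalue is $\rho$, with eigenvector $y$.
\end{claim}
\begin{proof}
For every $(z,f)$ and every $\tilde y\ge0$, the power mean inequality gives
\[
\Gamma(z,f,\tilde y)=2\sum_v\tilde y_vZ_v^{1/p}\Bigl(\sum_{e\in E^+(v)}s_e(\tilde y_u/y_u)^p\Bigr)^{1/p}
\le2\sum_eb_e\tilde y_u\tilde y_v=\tilde y^{\mathsf T}W\tilde y,
\]
with equality for $\tilde y=y$. So the largest eigenvalue of $W$ is always at least $\rho$. The two sides have the same gradient in $\tilde y$ at the interior point $y$. At the chosen $(z,f)$, the vector $y$ is therefore a critical point of $\tilde y^{\mathsf T}W\tilde y$ on the unit sphere. Hence it is an eigenvector with eigenvalue $\rho$. Being positive, it belongs to the largest eigenvalue.
\end{proof}

All quantities are now evaluated at the minimizer. Put
\[
w_e=b_ey_uy_v,\qquad \nu_x=\sum_{e\in E^+(x)\cup E^-(x)}w_e=\rho y_x^2 .
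\]
On each $E^+(v)$ the weights $w_e$ are proportional to $s_e$. For functions on links let $\ip\xi\eta=\sum_ew_e\xi_e\eta_e$, with associated norm $\|\cdot\|$. Let $\overline\xi_e$ be the $s$-average of $\xi$ over $E^+(v)$. Thus $\xi\mapsto\overline\xi$ is the orthogonal projection onto the functions that depend only on the tail. For a function $\phi$ on vertices write $\phi^+_e=\phi(v)$, $\phi^-_e=\phi(u)$ and $D\phi=\phi^--\phi^+$.

Let $\psi_1=y,\psi_2,\dots$ be an orthonormal eigenbasis of $W$, with eigenvalues $\rho=\rho_1>\rho_2\ge\cdots$. Put $\phi_i(x)=\psi_i(x)/(\sqrt\rho\,y_x)$ and $\mu_i=1-\rho_i/\rho$. Then
\[
\sum_x\nu_x\phi_i(x)\phi_j(x)=\one_{i=j},\qquad \ip{D\phi_i}{D\phi_j}=\mu_i\one_{i=j}.
\]
So Parseval's identity and Bessel's inequality give, for every function $\xi$ on links,
\begin{equation}\label{eq:bessel}
\sum_i\ip\xi{\phi_i^\pm}^2=\sum_x\frac1{\nu_x}\Bigl(\sum_{e\in E^\pm(x)}w_e\xi_e\Bigr)^2,
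\qquad
\sum_{i\ge2}\frac{\ip\xi{D\phi_i}^2}{\mu_i}\le\|\xi\|^2 .
\end{equation}
With the sign $+$, the first expression is at most $\|\overline\xi\|^2$. Let $N\ge1$ be the number of indices $i$ with $\mu_i\le\kappa$.

Now move $(z,f)$ along a line, and denote derivatives at the minimizer by dots. Up to an additive constant, $\log b_e=\lambda g_e+(1/p-1)\log Z_v$. Hence its derivative is
\[
\beta=\lambda\dot g+(\Lambda-\lambda)\overline{\dot g}.
\]
The derivative of the largest eigenvalue is $y^{\mathsf T}\dot Wy=2\ip\beta1=2\Lambda\ip{\dot g}1$. Therefore
\begin{equation}\label{eq:first}
\ip{\dot g}1=0\qquad\text{along every line.}
\end{equation}

\begin{claim}\label{clm:balance}
For every vertex $x$, the total weight of the links in $E^+(x)$ with a given color at $x$ is the same for all colors of $M(x)$. The same holds for $E^-(x)$. Moreover $|f^\pm_{x,c}|\le1$ for all $x$ and $c$.
\end{claim}
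\begin{proof}
For the first two statements, apply~\eqref{eq:first} while raising one coordinate of $f_x^\pm$ and lowering another. Now take two links that differ only in their color at $x$. They have the same tail, so their weights have ratio $\exp(\lambda(g_e-g_{\tilde e}))$, and $|h_e-h_{\tilde e}|\le1$. If $f^\pm_{x,c}>f^\pm_{x,\tilde c}+1$, then every link of $E^\pm(x)$ with color $c$ at $x$ is lighter than its counterpart with color $\tilde c$. This is impossible. So the coordinates of $f^\pm_x$ differ by at most $1$, and they sum to zero.
\end{proof}

\begin{claim}\label{clm:second}
Along every line on which only $z$ varies,
\[
0\le\ip{\ddot h}1+7\lambda\|\dot h\|^2+\frac{14\Lambda}\kappa\bigl\|\overline{\dot h}\bigr\|^2
+8\Lambda\sum_{i=2}^N\frac{\ip{\dot h}{\phi_i^+}^2}{\mu_i}.
\]
\end{claim}
\begin{proof}
The second derivative of a simple largest eigenvalue is
\[
y^{\mathsf T}\ddot Wy+2\sum_{i\ge2}\frac{(\psi_i^{\mathsf T}\dot Wy)^2}{\rho-\rho_i},
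\]
and at a minimum it is nonnegative. Dividing by two, this reads
\[
0\le\ip{\dot\beta}1+\|\beta\|^2+\sum_{i\ge2}\frac{\ip\beta{\phi_i^++\phi_i^-}^2}{\mu_i}.
\]
The second derivative of $\log Z_v$ is $\lambda\overline{\ddot h}$ plus $\lambda^2$ times the $s$-variance of $\dot h$ on $E^+(v)$. Hence $\ip{\dot\beta}1\le\Lambda\ip{\ddot h}1+\Lambda\lambda\|\dot h\|^2$. Next,
\[
\ip\beta{\phi_i^++\phi_i^-}=2\Lambda\ip{\dot h}{\phi_i^+}+\ip\beta{D\phi_i},
\]
so by~\eqref{eq:bessel} the last sum is at most $8\Lambda^2\sum_{i\ge2}\ip{\dot h}{\phi_i^+}^2/\mu_i+2\|\beta\|^2$. Again by~\eqref{eq:bessel}, we have $\sum_{i>N}\ip{\dot h}{\phi_i^+}^2/\mu_i\le\|\overline{\dot h}\|^2/\kappa$.Finally,
\[
\|\beta\|^2\le2\lambda^2\|\dot h\|^2+2\Lambda^2\bigl\|\overline{\dot h}\bigr\|^2.
\]
Combine these estimates, divide by $\Lambda$, and use $\lambda\le\Lambda$ and $\kappa\le1$.
\end{proof}

\subsection{Bounding the minimum}

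Define $\theta_x=\bigl(\sum_{j\le N}\phi_j(x)^2\bigr)^{1/2}$. This is positive, because $\phi_1$ is a nonzero constant. By orthonormality and the triangle inequality,
\begin{equation}\label{eq:theta}
\sum_x\nu_x\theta_x^2=\|\theta^+\|^2+\|\theta^-\|^2=N,\qquad \|D\theta\|^2\le\sum_{j\le N}\mu_j\le\kappa N .
\end{equation}

\begin{claim}\label{clm:penalty}
We have $\Pi:=\sum_x\nu_x\theta_x^2P(z_x)\le KN/A$.
\end{claim}
\begin{proof}
For each $j\le N$ and each color $\gamma$, consider the direction $\dot z_{x,c}=\phi_j(x)\one_{c=\gamma}$. We sum Claim~\ref{clm:second} over all these directions and estimate its four terms. Derivatives with respect to a color that is not in the list are read as zero. In direction $(j,\gamma)$,
\begin{equation}\label{eq:hdot}
\dot h_e=\bigl[\phi_j(v)\,\partial_\gamma P(z_v)+\phi_j(u)\,\partial_\gamma P(z_u)\bigr]
+\bigl[2\cdot\one_{c=c'=\gamma}\,(z_{u,c'}-z_{v,c})\,(D\phi_j)_e\bigr].
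\end{equation}
By~\eqref{eq:P}, the squared norms of the first bracket, summed over $\gamma$, are at most $K/m$. For the second bracket the sum is at most $4\mu_j\le4\kappa$.

\emph{First term.} By the last inequality in~\eqref{eq:P},
\[
\sum_{j,\gamma}\ip{\ddot h}1\le-\Pi+KN/m+2\kappa N .
\]

\emph{Second term.} The bounds on the two brackets give $\sum_{j,\gamma}\|\dot h\|^2\le KN(1/m+\kappa)$.

\emph{Third term.} The second bracket of~\eqref{eq:hdot} is supported on links with $c=\gamma$. By Claim~\ref{clm:balance}, these have $s$-probability at most $1/m$ in each $E^+(v)$. By the Cauchy--Schwarz inequality, the projection therefore multiplies the squared norm of this bracket by at most $1/m$. It does not increase the norm of the first bracket. Hence $\sum_{j,\gamma}\|\overline{\dot h}\|^2\le KN/m$.

\emph{Fourth term.} Fix $2\le i\le N$ and write $r^\gamma_e=\partial h_e/\partial z_{u,\gamma}$. Equation~\eqref{eq:first} holds in the direction $\dot z_{x,c}=\phi_i(x)\phi_j(x)\one_{c=\gamma}$. Subtracting it, we find that in direction $(j,\gamma)$,
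\[
\ip{\dot h}{\phi_i^+}=-\ip{r^\gamma D\phi_i}{\phi_j^-}.
\]
For $\gamma\in M(u)$ we have $|r_e^\gamma|\le K/|M(u)|+2\cdot\one_{c'=\gamma}$. So $\sum_\gamma|r^\gamma_e|\le K$ for every link. By Claim~\ref{clm:balance}, also $\sum_{e\in E^-(x)}w_e|r_e^\gamma|\le K\nu_x/m$ for all $x$ and $\gamma$. Using~\eqref{eq:bessel} for the sum over $j$, and then Cauchy--Schwarz, we obtain
\[
\sum_{j,\gamma}\ip{\dot h}{\phi_i^+}^2
\le\sum_\gamma\sum_x\frac1{\nu_x}\Bigl(\sum_{e\in E^-(x)}w_er_e^\gamma(D\phi_i)_e\Bigr)^2
\le\frac Km\sum_\gamma\sum_ew_e|r_e^\gamma|(D\phi_i)_e^2\le\frac{K\mu_i}m .
\]
So the fourth term contributes at most $K\Lambda N/m$ in total.

Together these estimates give $\Pi\le KN\bigl(\lambda\kappa+\Lambda/(\kappa m)\bigr)$. By the choice of $\kappa$ and $m$, both summands are at most $1/A$.
\end{proof}

Let $T=\ip{\theta^+}{\theta^-}$. By~\eqref{eq:theta}, $T=(N-\|D\theta\|^2)/2\ge N/4$. Write $\mathbb E$ for expectation over a random link, chosen with probability $w_e\theta_u\theta_v/T$.

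\begin{claim}\label{clm:energy}
We have $\mathbb E\,g\le K/\sqrt A$.
\end{claim}
\begin{proof}
Since $P\le J$, Cauchy--Schwarz gives
\[
\sum_ew_e\theta_u\theta_v\bigl(P(z_v)+P(z_u)\bigr)\le2\sqrt{JN\Pi}.
\]
Next, apply~\eqref{eq:first} in the direction $\dot z_{x,c}=\theta_x^2z_{x,c}$. By~\eqref{eq:P}, the terms involving $P$ contribute at most $K\sum_x\nu_x\theta_x^2\sqrt{P(z_x)}\le K\sqrt{N\Pi}$ in absolute value. A link with $c=c'$ contributes a further $2w_e(z_{v,c}-z_{u,c})(\theta_v^2z_{v,c}-\theta_u^2z_{u,c})$, where
\[
\theta_v^2z_{v,c}-\theta_u^2z_{u,c}=\theta_u\theta_v(z_{v,c}-z_{u,c})+(\theta_v-\theta_u)(\theta_vz_{v,c}+\theta_uz_{u,c}).
\]
Hence
\[
\sum_{e:\,c=c'}w_e\theta_u\theta_v(z_{v,c}-z_{u,c})^2\le K\sqrt{N\Pi}+\|D\theta\|\,\|\theta^++\theta^-\|\le K\sqrt{N\Pi}+\sqrt{2\kappa}\,N .
\]
Finally, Claim~\ref{clm:balance} implies $\sum_ew_e\theta_v^2f^+_{v,c}=0$ and $|f^+_{v,c}|\le1$. So
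\[
\Bigl|\sum_ew_e\theta_u\theta_vf^+_{v,c}\Bigr|\le\|\theta^+\|\,\|D\theta\|\le\sqrt\kappa\,N,
\]
and likewise for $f^-$. The claim now follows from Claim~\ref{clm:penalty}, $\kappa\le1/A$ and $T\ge N/4$.
\end{proof}

\begin{proof}[End of the proof of Lemma~\ref{lem:split}]
Every vertex lies in at most $\Delta a^2$ links, and $\sum_xy_x^2\theta_x^2=N/\rho$. Therefore
\[
\mathbb E\,b_e^{-1}=\frac1T\sum_ey_u\theta_uy_v\theta_v\le\frac{2\Delta a^2}\rho .
\]
Since $|E^+(v)|\le a^3$, and $w_e/s_e$ is the total weight of $E^+(v)$,
\[
\mathbb E\,s_e^{-1/2}\le\frac{\|\theta^-\|}T\Bigl(\sum_e\frac{w_e}{s_e}\theta_v^2\Bigr)^{1/2}\le4a^{3/2}.
\]
Recall that $\log b_e=\Lambda g_e+(1/p-1)\log(1/s_e)$. Two applications of Jensen's inequality give
\[
\log\frac\rho{2\Delta a^2}\le\mathbb E\log b_e\le\Lambda\,\mathbb E\,g+\frac1p\log(16a^3).
\]
With Claim~\ref{clm:energy}, this yields
\[
\sigma:=\frac{\log\rho}\Lambda\le\frac{\log(2\Delta a^2)}{A\log\Delta}+\frac K{\sqrt A}+\frac{\log(16a^3)}{A\log a}\le\frac K{\sqrt A}.
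\]
We now fix $A$ so large that $\sigma\le\min\{\delta,\ \eps\tau^2/(4q)\}$.

By~\eqref{eq:entry}, every link satisfies
\begin{equation}\label{eq:final}
0\le h_e\le\sigma+f^+_{v,c}+f^-_{u,c'} .
\end{equation}
Averaging over both $c$ and $c'$ shows that $0\le P(z_x)\le\sigma$ for all $x$. Averaging over only one of them shows that $f^\pm_{x,c}\ge-\sigma$.

Call $c\in M(x)$ \emph{exceptional at $x$} if $f^+_{x,c}>\tau^2$ or $f^-_{x,c}>\tau^2$. The nonnegative numbers $f^\pm_{x,c}+\sigma$ have mean $\sigma$. By Markov's inequality, at most $2\sigma|M(x)|/\tau^2\le\eps|M(x)|/(2q)$ colors are exceptional at $x$. Define
\[
S_\ell(x)=\{c\in M(x): c\text{ is not exceptional at }x\text{ and }z_{x,c}\in I_\ell\}.
\]
By~\eqref{eq:equi}, these sets have size at least $(1-\eps)|M(x)|/q$. If $c\in S_\ell(u)\cap S_{\ell'}(v)$ for an edge $uv$, then~\eqref{eq:final} gives $(z_{u,c}-z_{v,c})^2\le\sigma+2\tau^2<4\tau^2$. Distinct intervals are at distance at least $2\tau$, so $\ell=\ell'$.
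\end{proof}

\begin{rem}
With $q=2$ and $a=\Delta$, the lemma implies that bipartite graphs of maximum degree $\Delta$ are $O(\log^2\Delta)$-choosable. Alon and Krivelevich~\cite{AK} conjectured the bound $O(\log\Delta)$, and Yu and Yu~\cite{YY} recently disproved this. So the factor $\log a$ in Lemma~\ref{lem:split} cannot simply be dropped.
\end{rem}

\section{Decompositions and layers}\label{sec:layers}

We first give a criterion for the existence of a decomposition. Its proof is the light-edge argument used for defective colorings in~\cite{EKKOS,OOW}.

\begin{lem}\label{lem:light}
Let $G$ be $a$-degenerate, and let $d\ge0$ and $Q\ge1$ be integers. Suppose that $|X|\le Q|Y|$ whenever $X\cup Y$ is a partition of the vertices of a subgraph in which $X$ is independent and each vertex of $X$ has degree more than $d$. Then $G$ has a $(d,\Delta)$-decomposition with $\Delta=2a(Q+1)$.
\end{lem}
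\begin{proof}
We claim that every nonempty subgraph $G'$ has a vertex of degree at most $d$, or an edge whose ends both have degree at most $\Delta$. Suppose not, and let $Y$ be the set of vertices of degree more than $\Delta$ in $G'$. The other vertices form an independent set, so $|V(G')|\le(Q+1)|Y|$. In particular $Y\neq\varnothing$. Then $\Delta|Y|<2|E(G')|\le2a(Q+1)|Y|$, a contradiction.

Now dismantle $G$ by repeatedly deleting such a vertex or such an edge. The edges removed together with a vertex form a $d$-degenerate graph. The edges removed individually form a graph of maximum degree at most $\Delta$, since a vertex has degree at most $\Delta$ when the first of them at that vertex is removed.
\end{proof}

In a $(d,\Delta)$-decomposition, the edges of the second part can join vertices that are far apart in the degeneracy order of the first part. The next lemma reconciles the two parts.

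\begin{lem}\label{lem:layers}
Let $G$ have a $(d,\Delta)$-decomposition, and let $b=d+\Delta\ge1$. Then $V(G)$ has a partition into possibly empty layers $V_1,V_2,\dots$ such that each vertex of $V_j$ has
\begin{itemize}\itemsep0em
\item at most $d$ neighbors in $V_1\cup\dots\cup V_{j-2}$, and
\item at most $9b^3$ neighbors in $V_{j-1}\cup V_j\cup V_{j+1}$.
\end{itemize}
\end{lem}
\begin{proof}
Orient the degenerate part with out-degrees at most $d$, and replace each other edge by two opposite arcs. All out-degrees are at most $b$. Let $\omega(u)$ be the sum of $(2b)^{-i}$ over all directed walks that end at $u$, where $i\ge0$ is the length of the walk. There are at most $|V(G)|\,b^i$ walks of length $i$, so the sum converges, and
\[
\omega(u)=1+\frac1{2b}\sum_{v\to u}\omega(v).
\]
Let the \emph{level} of $u$ be $\lfloor\log_{2b}\omega(u)\rfloor$. The layers are the levels, taken consecutively in decreasing order.

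Suppose that $uv$ is an edge and that the level of $u$ exceeds that of $v$ by at least two. Then $\omega(u)>2b\,\omega(v)$, so $u\to v$ is not an arc. Hence $uv$ is one of the at most $d$ edges of the degenerate part that leave $v$. This proves the first item.

A vertex $u$ has at most $b$ out-neighbors. Each in-neighbor $v$ in the same or an adjacent layer has $\omega(v)>\omega(u)/(2b)^2$. By the displayed equation there are fewer than $(2b)^3$ of these. This proves the second item.
\end{proof}

\section{Packing layer by layer}\label{sec:packing}

In this section we prove Theorem~\ref{thm:engine}. Fix the constants
\[
B=3000,\qquad q=4B,\qquad \eps=1/3000 .
\]
Let $C_1$ be a sufficiently large absolute constant. Let $m$ be the least multiple of $q!$ that is at least $C_1(k+d+\log a\log\Delta)$. We show that $\chs(G)\le m$.

Since $G$ is $(d+\Delta)$-degenerate, we may assume that $a\le d+\Delta$. By Theorem~\ref{thm:known} we may also assume that $m<2a$. As $m\ge4d$, it follows that $d<\Delta$ and $a\le2\Delta$. We take $C_1$ large enough that $k+d\le\eps m/q$.

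Let $L$ be an $m$-list-assignment, and take the layers of Lemma~\ref{lem:layers}. An edge is \emph{near} if its ends lie in the same layer or in consecutive layers, and \emph{far} otherwise. Put $R=m/q!$. As the set of rows we take $I=[R]\times\operatorname{Sym}(q)$, where $\operatorname{Sym}(q)$ is the set of permutations of $[q]$.

\subsection{Reserving cells}

Define an auxiliary graph $H$ with a list-assignment $M$. Each $v\in V(G)$ gives rise to
\begin{itemize}\itemsep0em
\item a vertex $x_{v,r}$ for each $r\in[R]$, with list $L(v)\times\{r\}$, and
\item a vertex $x_{v,c}$ for each color $c\in L(v)$, with list $\{c\}\times[R]$.
\end{itemize}
Two vertices of $H$ are adjacent if they come from the two ends of a near edge.

The graph $H$ has an orientation with out-degrees at most $a_H=2ma$, and its maximum degree is at most $\Delta_H=144m\Delta^3$. We have $m\le a_H\le\Delta_H$. Since $m<2a\le4\Delta$, also $\log a_H\le4\log a$ and $\log\Delta_H\le14\log\Delta$. The lists have size $R$ or $m$. So for large $C_1$, Lemma~\ref{lem:split} applies and gives sets $S_\ell(x)$. By discarding elements we may assume that $|S_\ell(x_{v,r})|\le m/q$.

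We call the elements of $[q]$ \emph{types}. For each vertex $v$, each of its lines and each type $t$, we reserve a set of cells in that line:
\begin{itemize}
\item in the row $(r,\sigma)$, the cells $(c,(r,\sigma))$ with $(c,r)\in S_{\sigma^{-1}(t)}(x_{v,r})$;
\item in the column of $c$, the cells $(c,(r,\sigma))$ with $(c,r)\in S_{\sigma^{-1}(t)}(x_{v,c})$.
\end{itemize}
Within a line, the sets of different types are disjoint. Each reserved set has size at least $(1-\eps)m/q$. For a column this holds because exactly $q!/q$ permutations send a given $\ell$ to $t$. By Lemma~\ref{lem:split}, we also have the following.
\begin{equation}\label{eq:types}
\text{If both ends of a near edge reserve the same cell, then they do so for the same type.}
\end{equation}

Divide the types into four groups of size $B$. The four groups are used for rows in odd layers, columns in odd layers, rows in even layers, and columns in even layers.

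\subsection{Picking cells}

We construct the perfect matchings layer by layer. Suppose that this has been done for $V_1,\dots,V_{j-1}$, and let $v\in V_j$. From the reserved sets of $v$, delete the cells in the perfect matchings of its at most $d$ neighbors in $V_1\cup\dots\cup V_{j-2}$. This removes at most $d$ cells from each line. Each remaining reserved set $D$ thus satisfies
\begin{equation}\label{eq:size}
|D|-k\ge(1-2\eps)m/q .
\end{equation}

We now play one \emph{round} for each row or color, and for each of the $B$ types used for that kind of line in layer $j$. In a round, every vertex of $V_j$ that has this line offers $k$ cells from its reserved set for this line and type. We regard the offers as lists. Since $G$ is $k$-choosable, each of these vertices can \emph{pick} one of its offered cells so that adjacent vertices pick different cells.

The vertex has no control over which offered cell it receives. Still, it can force Hall's condition. The proof uses a potential function in the manner of Erd\H{o}s and Selfridge~\cite{ES}.

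\begin{lem}\label{lem:game}
Each $v\in V_j$ can choose its offers so that, whatever the outcomes of the rounds, its picked cells contain a perfect matching.
\end{lem}
\begin{proof}
Consider the pairs $(X,Y)$ with $X\subseteq I$, $Y\subseteq L(v)$ and $|X|+|Y|=m+1$. If $|Y|\le m/10$, the \emph{relevant} rounds for this pair are those for the colors in $Y$. Otherwise they are those for the rows in $X$. The pair is \emph{alive} as long as no relevant round has picked a cell of $Y\times X$. A relevant round with reserved set $D$ has the \emph{factor}
\[
\frac{|D\setminus(Y\times X)|}{|D|-k}.
\]
The \emph{value} of a pair that is alive is the product of the factors of its relevant rounds that have not yet been played. Let $\Psi$ be the total value of the pairs that are alive. After the last round, $\Psi$ is the number of such pairs. By Hall's theorem, it suffices to keep $\Psi<1$ throughout.

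Consider the next round, with reserved set $D$. Let $\Psi_0$ be the total value of the pairs for which it is not relevant. If the cell $\xi\in D$ is picked, then the new potential is $\Psi_0+\Psi_1(\xi)$ for some $\Psi_1(\xi)\ge0$. By the definition of the factors, the present potential is
\[
\Psi_0+\frac1{|D|-k}\sum_{\xi\in D}\Psi_1(\xi).
\]
So if $v$ offers the $k$ cells with the smallest $\Psi_1(\xi)$, then $\Psi$ does not increase. It remains to bound the initial potential.

\medskip
\textbf{Case 1: $s:=\min\{|X|,|Y|\}\le m/10$.}
There are $s$ lines with relevant rounds, and each has $s-1$ cells outside $Y\times X$. The $B$ reserved sets in such a line are disjoint. By~\eqref{eq:size}, the mean of their $B$ factors is at most $sq/(B(1-2\eps)m)\le5s/m$. By the AM--GM inequality, the pair has value at most $(5s/m)^{Bs}$. There are at most $2\binom ms\binom m{s-1}\le2(\mathrm em/s)^{2s}$ such pairs. As $5s/m\le1/2$, this case contributes at most
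\[
2\sum_{s\ge1}\bigl(25\,\mathrm e^2\,2^{2-B}\bigr)^s<\frac14 .
\]

\textbf{Case 2: $|X|>m/10$ and $|Y|>m/10$.}
Fix $r\in[R]$, and for $\ell\in[q]$ put
\[
\alpha_\ell=\frac qm\,\bigl|S_\ell(x_{v,r})\cap(Y\times\{r\})\bigr|\in[0,1].
\]
The sets $S_\ell(x_{v,r})$ miss at most $\eps m$ colors, so $\sum_\ell\alpha_\ell\ge q(1/10-\eps)\ge q/12$. Suppose that $(r,\sigma)\in X$. By~\eqref{eq:size}, the round for this row and type $t$ has factor at most
\[
\frac{1-\alpha_{\sigma^{-1}(t)}}{1-2\eps}\le\exp\bigl(3\eps-\alpha_{\sigma^{-1}(t)}\bigr).
\]
Let $U(r,\sigma)$ be the sum of $\alpha_{\sigma^{-1}(t)}$ over the $B$ types used for rows in this layer. For a uniformly random $\sigma$, this is the sum of $B$ numbers sampled without replacement from $\alpha_1,\dots,\alpha_q$. So it has mean at least $B/12$ and variance at most $B/4$. By Chebyshev's inequality, it is less than $B/24$ with probability at most $144/B<1/20$.

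This holds for every $r$. Hence at least $m/20$ rows of $X$ have $U\ge B/24$, and the value of the pair is at most
\[
\exp\bigl(3\eps Bm-Bm/480\bigr)\le\mathrm e^{-3m}.
\]
There are at most $4^m$ pairs, so this case contributes less than $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:engine}]
Treat the layers in order, and give each vertex a perfect matching as in Lemma~\ref{lem:game}. The ends of a far edge share no cell, because the later end deleted the cells of the earlier one.

Suppose that the ends of a near edge pick the same cell. By~\eqref{eq:types}, they pick it for the same type. The type determines the parity of the layer, so both ends lie in the same layer. It also determines whether the line is a row or a column, and the cell then determines the line. So both picks were made in the same round, which is impossible. Hence the perfect matchings form an $L$-packing.
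\end{proof}

\section{Graphs with given degeneracy}\label{sec:general}

To apply Lemma~\ref{lem:light}, we show that a $k$-choosable graph has no very unbalanced bipartite subgraph in which the large side has degrees at least $k$. The proof is a version of Alon's argument with random lists~\cite{Alon}; a related statement appears in~\cite{ACK}.

\begin{lem}\label{lem:unbalanced}
Let $k\ge2$ and let $G$ be $k$-choosable. If $X$ and $Y$ are disjoint vertex sets and every vertex of $X$ has at least $k$ neighbors in $Y$, then $|X|\le(\mathrm ek)^k\log k\cdot|Y|$.
\end{lem}
\begin{proof}
Take $k$ disjoint sets of $k$ colors, which we call blocks. Give each vertex of $Y$ a uniformly random block as its list, independently. A vertex of $X$ sees all $k$ blocks among its neighbors with probability at least $k!/k^k\ge\mathrm e^{-k}$. Fix lists on $Y$ for which the set $X'$ of such vertices has size at least $\mathrm e^{-k}|X|$.

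Now give each vertex of $X'$ a list consisting of one uniformly random color from each block, again independently. Fix one of the $k^{|Y|}$ ways to choose colors on $Y$. A vertex of $X'$ has its entire list used on its neighbors with probability at least $k^{-k}$, independently of the other vertices. So the expected number of choices on $Y$ that extend to $X'$ is at most $k^{|Y|}\exp(-(\mathrm ek)^{-k}|X|)$. Since $G$ is $k$-choosable, this is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemmas~\ref{lem:light} and~\ref{lem:unbalanced}, the graph $G$ has a $(k-1,\Delta)$-decomposition with $\Delta=2a\bigl(\lceil(\mathrm ek)^k\log k\rceil+1\bigr)$. Since $a\le2^{O(k)}$ by~\cite{Alon}, we have $\log\Delta=O(k\log k)$. Now apply Theorem~\ref{thm:engine}, with $a+1$ in place of $a$.
\end{proof}

\section{$K_t$-minor-free graphs}\label{sec:minor}

For excluded minors, a slightly larger degenerate part makes $\Delta$ polynomial. This observation is due to Edwards, Kang, Kim, Oum and Seymour~\cite{EKKOS}. We include the short argument.

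\begin{proof}[Proof of Theorem~\ref{thm:minor}]
By~\cite{Kos,Tho}, there is an integer $a\ge2$ with $a=O(t\sqrt{\log t})$ such that all $K_t$-minor-free graphs are $a$-degenerate. We verify the hypothesis of Lemma~\ref{lem:light} with $d=t-2$ and $Q=a$.

Consider a subgraph of $G$ with vertex set $X\cup Y$, in which $X$ is independent and each vertex of $X$ has degree at least $t-1$. Treat the vertices $x\in X$ one at a time. The neighborhood of $x$ is not a clique in the current minor, for otherwise $G$ would have a $K_t$-minor. So we can contract $x$ into one of its neighbors and create a new edge inside $Y$. In the end we have a minor of $G$ with vertex set $Y$ and at least $|X|$ edges. This minor is $a$-degenerate, so $|X|\le a|Y|$.

Thus $G$ has a $(t-2,2a(a+1))$-decomposition. Theorem~\ref{thm:engine} gives
\[
\chs(G)=O\bigl(\chl(G)+t+\log^2t\bigr)=O(\chl(G)+t).\qedhere
\]
\end{proof}

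\section{Concluding remarks and open problems}\label{sec:conc}

Theorem~\ref{thm:general} is weakest when the degeneracy is exponential in the list chromatic number. The loss comes from Lemma~\ref{lem:split}, which takes only degrees into account and makes no use of choosability. It is possible that the lists of a $k$-choosable graph can be split much more cheaply.

Lemma~\ref{lem:split} also relies on colors having the same meaning at all vertices, so our proofs do not apply to correspondence-covers. We leave the following questions.

\begin{itemize}
\item Does every $k$-choosable graph have list packing number at most $k^{1+o(1)}$, regardless of its degeneracy?
\item Is the correspondence packing number of $K_t$-minor-free graphs $O(t)$?
\item What is the best asymptotic constant in Corollary~\ref{cor:classes}, as the list chromatic number of the class grows?
\end{itemize}

\end{document}
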